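\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newdir{ >}{{}*!/-8pt/@{>}}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\SS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{exms}[subsection]{Examples}

\begin{document}

\title[The prime radicals of near-rings]{Idempotence and Krull's intersection theorem for the prime radicals of near-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $2$-prime and the $3$-prime radicals of
zero-symmetric near-rings are not Kurosh--Amitsur radicals: they are
not idempotent, and their iterates can decrease for any prescribed
ordinal number of steps. We also show that the $2$-semiprime,
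$3$-semiprime and equisemiprime ideals of a countable near-ring are
intersections of prime ideals of the same type, and that this fails in
cardinality $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

The prime radical of a ring, namely the intersection of its prime
ideals, owes much of its usefulness to two classical facts (see
\cite{GW}). It is a Kurosh--Amitsur radical, so that in particular it
is idempotent. And it satisfies Krull's intersection theorem: every
semiprime ideal is an intersection of prime ideals. Idempotence rests
on a property of the diagram
\begin{equation} \label{two steps}
\xymatrix@=22pt{
K \ar@{ >->}[r] & I \ar@{ >->}[r] \ar@{->>}[d] & N \ar@{->>}[d] \\
 & I/K & N/I, }
\end{equation}
where $K$ is an ideal of $I$ and $I$ is an ideal of $N$: as soon as
$I/K$ is semiprime, $K$ is an ideal of $N$.

For near-rings, where only one distributive law is available, the usual
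descriptions of a prime ideal are no longer equivalent. The one in
terms of products of ideals, now called $0$-primeness, was studied in
\cite{vdW}. Krull's theorem holds for it \cite{Pilz}, but Kaarli and
Kriis \cite{KK} showed that its radical is not a Kurosh--Amitsur one.
The description in terms of $N$-subgroups gives the \emph{$2$-prime}
ideals \cite{Holcombe}. The familiar condition ``$aNb\subseteq Q$
implies $a\in Q$ or $b\in Q$'' gives the \emph{$3$-prime} ideals
\cite{RR, Gr91}, called type one prime ideals in \cite{BHL}. In 1990
Booth, Groenewald and Veldsman \cite{BGV} introduced the stronger notion
of \emph{equiprime} ideal, and proved that it yields an ideal-hereditary
Kurosh--Amitsur radical of zero-symmetric near-rings. More recently, Ke
and Meyer \cite{KM} showed that a simple zero-symmetric near-ring with
identity need not be equiprime. We refer to \cite{BG, V92} for the
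semiprime versions of these notions, and to \cite{Gr17} for a survey.

To the best of our knowledge, two basic questions about these radicals
have remained open. Are the $2$-prime and the $3$-prime radicals
Kurosh--Amitsur radicals? Does Krull's theorem hold for $2$-prime, for
$3$-prime, or for equiprime ideals? We answer both of them here.

The answer to the first question is negative. We construct a countable
near-ring with identity whose radical is not its own radical (Theorem
\ref{not idempotent}). The example works at once for every notion of
primeness lying between ``completely prime'' and ``$2$-semiprime'', the
strong primeness of \cite{Gr88} included. Iterating does not help: every
ordinal is the length of the series of iterated radicals of some
near-ring (Theorem \ref{long}).

The answer to the second question depends on the cardinality. The three
versions of Krull's theorem hold for countable near-rings (Theorem
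\ref{countable}). They all fail for a single near-ring of cardinality
$\aleph_1$, which is semiprime in the strongest of the three senses and
has no proper prime ideal in the weakest one (Theorem
\ref{uncountable}). No set-theoretical hypothesis beyond ZFC is needed.

In Section \ref{section definitions} we recall the notions of prime and
semiprime ideal and fix the terminology on radicals. Section
\ref{section idempotence} deals with idempotence. In Section
\ref{section countable} we prove Krull's theorem in the countable
context, and in Section \ref{section uncountable} we describe the
uncountable counterexample. In Section \ref{section equiprime} we deduce
that the equiprime radical is not the smallest ideal-hereditary
extension to near-rings of the prime radical of rings.

\section{Prime ideals and radicals} \label{section definitions}

\subsection{Near-rings}

By a \emph{near-ring} we always mean a zero-symmetric right near-ring
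\cite{Pilz}: a group $(N,+)$, not necessarily abelian, with an
associative multiplication such that $(x+y)z=xz+yz$ and $x0=0$. An
identity is not required. For any group $\Gamma$, the maps
$\Gamma\to\Gamma$ preserving $0$ form a near-ring $M_0(\Gamma)$ under
pointwise addition and composition.

The \emph{ideals} of $N$, i.e. the kernels of homomorphisms, are the
normal subgroups $I$ such that $IN\subseteq I$ and
\begin{equation} \label{left ideal}
n(m+i)-nm\in I \qquad \text{for all } n,m\in N,\ i\in I.
\end{equation}
Here $AB$ denotes the set of products $ab$ with $a\in A$, $b\in B$. An
\emph{$N$-subgroup} is a subgroup $A$ with $NA\subseteq A$. Every ideal
is an $N$-subgroup.

\begin{defi}
An ideal $Q$ of $N$ is said to be:
\begin{enumerate}
\item \emph{$2$-prime} when, for $N$-subgroups $A$ and $B$,
$AB\subseteq Q$ implies $A\subseteq Q$ or $B\subseteq Q$;
\item \emph{$3$-prime} when $aNb\subseteq Q$ implies $a\in Q$ or
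$b\in Q$;
\item \emph{equiprime}, or \emph{$e$-prime}, when the condition
$anx-any\in Q$ for all $n\in N$ implies $a\in Q$ or $x-y\in Q$;
\item \emph{completely prime} when $ab\in Q$ implies $a\in Q$ or
$b\in Q$.
\end{enumerate}
Restricting the first three conditions to the cases $A=B$, $a=b$ and
$a=x-y$, respectively, defines the \emph{$2$-semiprime},
\emph{$3$-semiprime} and \emph{equisemiprime} (or
\emph{$e$-semiprime}) ideals.
\end{defi}

We allow $Q=N$. A near-ring is said to have one of these properties when
its zero ideal has it, and $Q$ has the property if and only if $N/Q$
does. The completely prime near-rings, namely those without zero
divisors, are called \emph{integral}. Directly from the definitions we
get:
\[ \xymatrix@R=14pt{
\text{equiprime} \ar@{=>}[r] \ar@{=>}[d] & 3\text{-prime} \ar@{=>}[r] \ar@{=>}[d] & 2\text{-prime} \ar@{=>}[d] \\
\text{equisemiprime} \ar@{=>}[r] & 3\text{-semiprime} \ar@{=>}[r] & 2\text{-semiprime,} } \]
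and completely prime ideals are $3$-prime. For rings, the upper row
reduces to primeness and the lower one to semiprimeness.

\subsection{Radicals}

A \emph{Hoehnke radical} assigns to every near-ring $N$ an ideal
$\rho(N)$, in such a way that $\rho(N/\rho(N))=0$ and that
$f(\rho(N))\subseteq\rho(N')$ for every surjective homomorphism
$f\colon N\to N'$. We call $N$ \emph{radical} if $\rho(N)=N$, and
\emph{semisimple} if $\rho(N)=0$. A \emph{Kurosh--Amitsur radical} is a
Hoehnke radical which is \emph{idempotent}, i.e.
$\rho(\rho(N))=\rho(N)$, and \emph{complete}, i.e. $\rho(N)$ contains
every ideal of $N$ which is a radical near-ring. Both conditions hold
when $\rho$ is \emph{ideal-hereditary}, i.e. when
$\rho(I)=I\cap\rho(N)$ for every ideal $I$ of $N$.

Any class $\MM$ of near-rings, closed under isomorphisms and containing
the trivial near-ring, determines the Hoehnke radical
\[ \rho_{\MM}(N)=\bigcap\,\{Q \mid Q \text{ is an ideal of } N \text{ and } N/Q\in\MM\}. \]
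For $\nu\in\{2,3,e\}$, we denote by $\PP_\nu$ and $\SS_\nu$ the radicals
determined by the $\nu$-prime and by the $\nu$-semiprime near-rings.

\begin{defi}
Such a class $\MM$ is \emph{intermediate} when it contains all the
integral near-rings and all its members are $2$-semiprime.
\end{defi}

\begin{exms}
\begin{enumerate}
\item The classes of $2$-prime, $3$-prime, $2$-semiprime, $3$-semiprime
and integral near-rings are intermediate.
\item A near-ring is \emph{strongly prime} \cite{Gr88} when for every
$a\neq0$ there is a finite set $F$ such that $aFx=0$ implies $x=0$.
Such a near-ring is $3$-prime, and in an integral one we can take
$F=\{a\}$. So this class is intermediate, too.
\end{enumerate}
\end{exms}

The next two properties, which are immediate, are all that we shall use
about these classes.

\begin{lma} \label{bounds}
Let $\MM$ be an intermediate class and $N$ a near-ring.
\begin{enumerate}
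\item If $N/I$ is integral, then $\rho_{\MM}(N)\subseteq I$.
\item If $K$ is an $N$-subgroup with $KK=0$, then
$K\subseteq\rho_{\MM}(N)$. \qed
\end{enumerate}
\end{lma}

\section{The failure of idempotence} \label{section idempotence}

\subsection{A near-ring with identity}

We look for a diagram \eqref{two steps} in which both quotients are
integral and $K$ is an $N$-subgroup of square zero, but not an ideal of
$N$.

Let $D$ be a countable field with a nonzero derivation $\partial$, for
instance $\mathbb{Q}(\theta)$ with $\partial=d/d\theta$. Given
$a\in D[t]$, we denote by $a_0$ its constant term and we put
$a_+=a-a_0$. When $a\neq0$, we denote by $v(a)$ the least exponent
occurring in $a$. On the additive group $N=D[t]\times D$ we define:
\begin{equation} \label{product}
(a,q)(b,p)=
\begin{cases}
\bigl(a_0b+t^{v(b)}(a_++\partial(a_0)pt),\ a_0p+q\bigr) & \text{if } b\neq0,\\
(0,\ a_0p) & \text{if } b=0.
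\end{cases}
\end{equation}

\begin{prop} \label{is near-ring}
With this multiplication, $N$ is a near-ring with identity $(1,0)$, and
the map $(a,q)\mapsto a_0$ is a surjective homomorphism $N\to D$.
\end{prop}

\proof The product \eqref{product} is additive in $(a,q)$, it vanishes
for $(b,p)=(0,0)$, and $(1,0)$ is a two-sided identity. The constant term
of its first coordinate is $a_0b_0$. It remains to prove that
$(xy)z=x(yz)$, where $x=(a,q)$, $y=(b,p)$ and $z=(c,r)$.

If $c=0$, both sides are $(0,a_0b_0r)$. Suppose $c\neq0$, and put
$k=v(c)$. We have $yz=(b',p')$, with
\[ b'=b_0c+t^k(b_++\partial(b_0)rt), \qquad p'=b_0r+p. \]
If $b=0$, then $yz=(0,p)$ and both sides are $(0,a_0p)$. Suppose
$b\neq0$, and put $j=v(b)$. When $b_0\neq0$, the lowest term of $b'$ is
the one of $b_0c$; when $b_0=0$, we have $b'=t^kb$. In both cases
$b'\neq0$ and $v(b')=k+j$.

Since both sides are additive in $x$, it is enough to consider two
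cases. If $a_0=0$, both sides are $(t^{k+j}a,q)$. If $x=(d,0)$ with
$d\in D$, then $xy=(db+\partial(d)pt^{j+1},dp)$, and we get:
\begin{align*}
(xy)z&=\bigl(db_0c+t^k(db_++\partial(d)pt^{j+1}+\partial(db_0)rt),\ dp'\bigr),\\
x(yz)&=\bigl(db_0c+t^k(db_++d\,\partial(b_0)rt)+\partial(d)(b_0r+p)t^{k+j+1},\ dp'\bigr).
\end{align*}
By the Leibniz rule, the first coordinates differ by
$\partial(d)b_0r\,t^{k+1}(1-t^j)$. This is zero, because either $b_0=0$
or $j=0$.
\endproof

\begin{theo} \label{not idempotent}
Let $N$ be the countable near-ring with identity defined above, and put
$I=tD[t]\times D$ and $K=0\times D$. For every intermediate class $\MM$
we have
\[ \rho_{\MM}(N)=I, \qquad \rho_{\MM}(I)=K. \]
Consequently $\rho_{\MM}$ is not idempotent. In particular, the
$2$-prime, $3$-prime, strongly prime and completely prime radicals are
not Kurosh--Amitsur radicals.
\end{theo}

\proof By Proposition \ref{is near-ring}, $I$ is an ideal with
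$N/I\cong D$, so that $\rho_{\MM}(N)\subseteq I$. The second line of
\eqref{product} shows that $NK\subseteq K$ and $IK=0$. By Lemma
\ref{bounds}, $K$ is contained both in $\rho_{\MM}(N)$ and in
$\rho_{\MM}(I)$.

Choose $d\in D$ with $\partial(d)\neq0$. For every $p\in D$ we have:
\begin{equation} \label{not ideal}
(d,0)\bigl((1,0)+(0,p)\bigr)-(d,0)(1,0)=(\partial(d)pt,\ dp).
\end{equation}
This element lies in $\rho_{\MM}(N)$, by \eqref{left ideal}. Hence
$\rho_{\MM}(N)$ contains $(ct,0)$ for every $c\in D$, and so it contains
$(ct,0)(t^k,0)=(ct^{k+1},0)$ for every $k\geq0$. Accordingly
$\rho_{\MM}(N)=I$.

On $I$, the first coordinate of $(a,q)(b,p)$ is $t^{v(b)}a$ if $b\neq0$,
and $0$ if $b=0$. So the first projection is a homomorphism from $I$
onto an integral near-ring, and its kernel is $K$. Whence
$\rho_{\MM}(I)=K$.
\endproof

One could try to replace $\PP_3$ by the upper radical determined by the
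$3$-prime near-rings, whose radical objects are those with no nonzero
$3$-prime quotient. The same example shows that any such replacement
loses another basic property of the radicals of rings.

\begin{coro}
Let $\sigma$ be a Kurosh--Amitsur radical such that the integral
near-rings are semisimple and the near-rings with zero multiplication
are radical. Then there is a semisimple near-ring having an ideal which
is not semisimple.
\end{coro}

\proof Since $N/I$ is semisimple, we have $\sigma(N)\subseteq I$. The
image of $\sigma(N)$ in $I/K$ is both radical and integral, hence zero.
So $\sigma(N)$ is an ideal of $N$ contained in $K$, and \eqref{not ideal}
forces $\sigma(N)=0$. On the other hand, $K$ is an ideal of $I$ with
zero multiplication, so that $\sigma(I)\supseteq K\neq0$.
\endproof

\subsection{Iterating the radical}

Given a Hoehnke radical $\rho$, put $\rho^0(N)=N$,
$\rho^{\alpha+1}(N)=\rho(\rho^\alpha(N))$, and take intersections at
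limit ordinals. To produce long series of this kind, we define
multiplications by the classical device of coupling maps \cite{Karzel}:
$xy$ is the image of $x$ under an additive endomorphism depending on
$y$. The following lemma says that, after passing to a cover, it is
enough to prescribe a \emph{set} of admissible endomorphisms for each
$y$.

\begin{lma} \label{cover}
Let $\Gamma$ be an abelian group and $H$ a monoid of injective
endomorphisms of $\Gamma$. Suppose given, for every nonzero
$\gamma\in\Gamma$, a nonempty set $F(\gamma)\subseteq H$, in such a way
that $hF(\gamma)\subseteq F(h\gamma)$ for all $h\in H$. Then there are a
near-ring $N$ with abelian addition and a surjective additive map
$\pi\colon N\to\Gamma$ such that:
\begin{itemize}
\item[(a)] if $\pi(y)=0$, then $Ny=0$;
\item[(b)] if $\pi(y)\neq0$, there is $h\in F(\pi(y))$ such that
$\pi(xy)=h\pi(x)$ for all $x$;
\item[(c)] for every $\gamma\neq0$ and $h\in F(\gamma)$ there is $y$ such
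that $\pi(y)=\gamma$ and $\pi(xy)=h\pi(x)$ for all $x$.
\end{itemize}
\end{lma}

\proof Let $W$ be the free monoid on the set $H$, and let
$w\mapsto\bar w$ be the evaluation $W\to H$. Let $N$ be the free abelian
group on the triples $(w,\gamma,h)$ with $w\in W$, $\gamma\neq0$ and
$h\in F(\gamma)$. The monoid $W$ acts on $N$ by additive maps, through
$w'\cdot(w,\gamma,h)=(w'w,\gamma,h)$. Put $\pi(w,\gamma,h)=\bar w\gamma$.
Then $\pi$ is surjective and $\pi(w\cdot y)=\bar w\pi(y)$. Since $\bar w$
is injective, $\pi(w\cdot y)=0$ if and only if $\pi(y)=0$.

Call a nonzero element of $N$ \emph{reduced} when the words occurring in
it have no nonempty common prefix. Every $y\neq0$ is uniquely of the form
$w\cdot y'$ with $y'$ reduced, $w$ being the longest common prefix. For
each reduced $y'$ with $\pi(y')\neq0$, choose a word $\Phi(y')$ of length
one whose letter belongs to $F(\pi(y'))$. When $y'$ is a generator
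$(1,\gamma,h)$, choose the letter $h$. Then put
$\Phi(w\cdot y')=w\Phi(y')$. In this way $\Phi(y)$ is defined whenever
$\pi(y)\neq0$, and for all such $y$ and all $w\in W$ we have:
\[ \Phi(w\cdot y)=w\Phi(y), \qquad \overline{\Phi(y)}\in F(\pi(y)). \]

Define $xy=\Phi(y)\cdot x$ if $\pi(y)\neq0$, and $xy=0$ otherwise. This
product is additive in $x$, and it satisfies (a), (b) and (c). If
$\pi(z)=0$ or $\pi(y)=0$, then $\pi(yz)=0$, and both $x(yz)$ and $(xy)z$
vanish. Otherwise
\[ x(yz)=\Phi(\Phi(z)\cdot y)\cdot x=\Phi(z)\Phi(y)\cdot x=(xy)z. \]
So $N$ is a near-ring.
\endproof

\begin{theo} \label{long}
For every ordinal $\lambda\geq1$ there is a near-ring $N$, with abelian
addition, such that for every intermediate class $\MM$ we have
$\rho_{\MM}^{\alpha+1}(N)\neq\rho_{\MM}^{\alpha}(N)$ if and only if
$\alpha<\lambda$.
\end{theo}

\proof All sums and powers of ordinals are the ordinal ones. For
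$\xi\geq1$, let $\ell(\xi)$ be the ordinal $\alpha$ such that
$\omega^\alpha\leq\xi<\omega^{\alpha+1}$. Recall that $\mu+\xi$ is
strictly increasing in $\xi$, that $\mu+\xi\geq\max(\mu,\xi)$, and that
the ordinals below any power of $\omega$ are closed under addition.

Let $\Gamma$ be the free abelian group on the symbols $t_\xi$, with
$1\leq\xi<\omega^\lambda$. For $\gamma\neq0$, denote by $v(\gamma)$ the
least index occurring in $\gamma$. For $\alpha\leq\lambda$, let
$\Gamma_\alpha$ be spanned by the $t_\xi$ with $\ell(\xi)\geq\alpha$, so
that $\Gamma_0=\Gamma$ and $\Gamma_\lambda=0$.

For $0\leq\mu<\omega^\lambda$, let $s_\mu$ be the endomorphism
$t_\xi\mapsto t_{\mu+\xi}$. Let $H_\mu$ be the set of endomorphisms $h$
such that, for every $\xi$, the element $h(t_\xi)-t_{\mu+\xi}$ is a
linear combination of symbols $t_\eta$ with
\[ \eta>\mu+\xi \qquad\text{and}\qquad \ell(\eta)>\ell(\xi). \]
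Clearly $s_\mu\in H_\mu$. Any $h\in H_\mu$ is injective, with
$v(h\gamma)=\mu+v(\gamma)$, and it satisfies:
\begin{equation} \label{filtration}
h\Gamma_\alpha\subseteq\Gamma_\alpha, \qquad
(h-s_\mu)\Gamma_\alpha\subseteq\Gamma_{\alpha+1} \qquad (\alpha<\lambda).
\end{equation}
Moreover $H_\mu H_{\mu'}\subseteq H_{\mu+\mu'}$. Indeed, take
$h\in H_\mu$. The indices occurring in
$h(t_{\mu'+\xi})-t_{\mu+\mu'+\xi}$ exceed $\mu+\mu'+\xi$, and on them
$\ell$ exceeds $\ell(\mu'+\xi)\geq\ell(\xi)$. If $\eta>\mu'+\xi$ and
$\ell(\eta)>\ell(\xi)$, the indices occurring in $h(t_\eta)$ are at
least $\mu+\eta$, so that they also exceed $\mu+\mu'+\xi$, and on them
$\ell$ is at least $\ell(\eta)>\ell(\xi)$.

We can therefore apply Lemma \ref{cover} to $H=\bigcup_\mu H_\mu$ and
$F(\gamma)=H_{v(\gamma)}$, and we get $\pi\colon N\to\Gamma$. By (a), (b)
and \eqref{filtration}, each $I_\alpha=\pi^{-1}(\Gamma_\alpha)$ is a
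subnear-ring of $N$. These subnear-rings decrease strictly from $I_0=N$
to $I_\lambda=\ker\pi$, and $I_\alpha=\bigcap_{\beta<\alpha}I_\beta$ when
$\alpha$ is a limit ordinal. By (a), $I_\lambda$ has zero multiplication,
so that $\rho_{\MM}(I_\lambda)=I_\lambda$. It remains to show that
$\rho_{\MM}(I_\alpha)=I_{\alpha+1}$ for $\alpha<\lambda$.

Let $A_\alpha$ be the span of the $t_\xi$ with $\ell(\xi)=\alpha$,
endowed with the product $a\circ b=s_{v(b)}(a)$ for $b\neq0$, and
$a\circ0=0$. Let $\pi_\alpha\colon I_\alpha\to A_\alpha$ send $x$ to the
component of $\pi(x)$ in $A_\alpha$. This map is additive and surjective,
with kernel $I_{\alpha+1}$. We claim that
$\pi_\alpha(xy)=\pi_\alpha(x)\circ\pi_\alpha(y)$. This follows from (a)
when $\pi(y)=0$. Otherwise, put $\mu=v(\pi(y))$. By (b) and
\eqref{filtration},
\[ \pi(xy)\in s_\mu\pi(x)+\Gamma_{\alpha+1}. \]
If $\pi_\alpha(y)\neq0$, then $\mu=v(\pi_\alpha(y))$, and $s_\mu$
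preserves both $A_\alpha$ and $\Gamma_{\alpha+1}$; the claim follows. If
$\pi_\alpha(y)=0$, then $\ell(\mu)>\alpha$, so that
$s_\mu\Gamma\subseteq\Gamma_{\alpha+1}$, and both sides vanish. Hence
$A_\alpha$ is a quotient near-ring of $I_\alpha$. It is integral, since
the $s_\mu$ are injective, and we get
$\rho_{\MM}(I_\alpha)\subseteq I_{\alpha+1}$.

Conversely, $\ker\pi\subseteq\rho_{\MM}(I_\alpha)$ by (a) and Lemma
\ref{bounds}. Put $\mu=\omega^\alpha$, and take any
$\eta<\omega^\lambda$ with $\ell(\eta)>\alpha$. Let $h$ agree with
$s_\mu$ on all the generators, except that
$h(t_\mu)=t_{\mu+\mu}+t_\eta$. Both $s_\mu$ and $h$ belong to
$H_\mu=F(t_\mu)$. Let $y$ and $y'$ be the elements given by (c) for
$(t_\mu,s_\mu)$ and for $(t_\mu,h)$. They lie in $I_\alpha$, and
$y'-y\in\ker\pi$. So $yy'-yy\in\rho_{\MM}(I_\alpha)$ by
\eqref{left ideal}, and
\[ \pi(yy'-yy)=h(t_\mu)-s_\mu(t_\mu)=t_\eta. \]
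Since these $t_\eta$ span $\Gamma_{\alpha+1}$, we get
$I_{\alpha+1}\subseteq\rho_{\MM}(I_\alpha)$.
\endproof

\section{Krull's theorem in the countable context} \label{section countable}

\subsection{Preliminary observations}

For rings, Krull's theorem is proved by choosing an ideal which is
maximal among those missing a sequence $a_{k+1}=a_kn_ka_k$. For
near-rings such an ideal is $0$-prime, but the argument gives no more,
because of the elements \eqref{left ideal} in the ideal generated by
$i$. We shall instead obtain prime ideals as increasing unions of
annihilators, meeting countably many requirements one at a time, as in
the Rasiowa--Sikorski lemma \cite{RS}.

In this section $\nu\in\{2,3,e\}$ is fixed and, up to Theorem
\ref{countable}, $N$ is a $\nu$-semiprime near-ring of any cardinality.
We denote by $L(a)$ the $N$-subgroup generated by $a$ if $\nu=2$, and the
$N$-subgroup $Na$ if $\nu=3$ or $\nu=e$. In all cases $L(a)$ is contained
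in every ideal containing $a$. Moreover
\begin{equation} \label{L of product}
L(ab)\subseteq L(a)b;
\end{equation}
for $\nu=2$, this is because $L(a)b$ is an $N$-subgroup containing $ab$.

We write $a\perp b$ when $aL(b)=0$, and we put
$b^\perp=\{a \mid a\perp b\}$. Finally, we write $c\preceq a$ when
$a^\perp\subseteq c^\perp$. This is a preorder on $N$.

\begin{lma} \label{perp}
\begin{enumerate}
\item Each $b^\perp$ is an ideal.
\item If $a\perp a$, then $a=0$.
\item If $a\perp b$, then $b\perp a$.
\item If $c$ belongs to the ideal generated by $a$, then $c\preceq a$.
In particular $ab\preceq a$ and $ab\preceq b$.
\end{enumerate}
\end{lma}

\proof
\begin{enumerate}
\item It is a normal subgroup, since right multiplications are additive.
For $a\in b^\perp$ and $l\in L(b)$ we have $(an)l=a(nl)=0$ and
$(n(m+a)-nm)l=n(ml+al)-nml=0$.
\item For $\nu=3$ and $\nu=e$, this is $3$-semiprimeness. For $\nu=2$,
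the ideal $a^\perp$ contains $a$, hence $L(a)$. So $L(a)L(a)=0$, and
$a=0$.
\item Take $l\in L(a)$ and put $z=bl$. The ideal $b^\perp$ contains $a$,
hence $l$. By \eqref{L of product} we get
$zL(z)\subseteq b\,l\,L(b)\,l=0$, so that $z=0$ by (2).
\item If $x\perp a$, the ideal $x^\perp$ contains $a$ by (3), hence it
contains $c$. Again by (3), $x\perp c$.
\end{enumerate}
\endproof

\begin{lma} \label{equi}
Suppose $\nu=e$. If $w\in Na$ and $xw\neq yw$, there is $n\in N$ such
that $anxw\neq anyw$. In particular, if $anx=any$ for all $n$, then
$(x-y)\perp a$.
\end{lma}

\proof Write $w=ra$. Since $N$ is equisemiprime, there is $n$ such that
$(xw-yw)nxw\neq(xw-yw)nyw$. As $xw-yw=(x-y)ra$, this implies
$anxw\neq anyw$.
\endproof

\begin{prop} \label{step}
Let $c$ be a nonzero element of $N$.
\begin{enumerate}
\item Given $a,b\in N$, there is a nonzero $c'\preceq c$ such that
$a\perp c'$, or $b\perp c'$, or $c'\preceq am$ for some $m\in L(b)$.
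\item Suppose $\nu=e$. Given $a,x,y\in N$, there is a nonzero
$c'\preceq c$ such that $a\perp c'$, or $(x-y)\perp c'$, or
$c'\preceq anx-any$ for some $n\in N$.
\end{enumerate}
\end{prop}

\proof In case (2), put $b=x-y$. If $b\perp c$, take $c'=c$. Otherwise
there is $l\in L(c)$ such that $u=bl\neq0$, and we have
$u\preceq l\preceq c$. If $a\perp u$, take $c'=u$. From now on, suppose
that $a\perp u$ fails.

In case (1), it follows from \eqref{L of product} that $aml\neq0$ for some
$m\in L(b)$. The element $c'=aml$ satisfies $c'\preceq am$ and
$c'\preceq l\preceq c$.

In case (2), $u\perp a$ fails as well, so that $ura\neq0$ for some
$r\in N$. Put $w=lra$. Then $w\in Na$ and $xw-yw=ura\neq0$. By Lemma
\ref{equi}, there is $n$ such that $c'=(anx-any)w$ is nonzero. We have
$c'\preceq anx-any$ and $c'\preceq w\preceq l\preceq c$.
\endproof

\begin{theo} \label{countable}
Let $\nu\in\{2,3,e\}$. Every $\nu$-semiprime ideal with countable
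quotient is an intersection of $\nu$-prime ideals. In particular
$\SS_\nu$ and $\PP_\nu$ coincide on countable near-rings.
\end{theo}

\proof Passing to the quotient, we are given a countable $\nu$-semiprime
near-ring $N$ and a nonzero element $c_0$, and we have to find a
$\nu$-prime ideal not containing $c_0$. Enumerate the pairs $(a,b)$ of
elements of $N$ if $\nu=2$ or $\nu=3$, and the triples $(a,x,y)$ if
$\nu=e$. Applying Proposition \ref{step} to $c_k$ and to the $k$-th item
of the list, we get a nonzero $c_{k+1}\preceq c_k$. The ideals
$c_k^\perp$ increase, so that $Q=\bigcup_kc_k^\perp$ is an ideal.

Observe that $c_k\preceq z$ implies $z\notin Q$. Otherwise $z\perp c_j$
for some $j\geq k$, whence
$c_j\in z^\perp\subseteq c_k^\perp\subseteq c_j^\perp$, against
$c_j\neq0$. In particular $c_0\notin Q$.

Let $\nu=2$ or $\nu=3$, and take $a,b\notin Q$. At the step dealing with
$(a,b)$, the first two alternatives of Proposition \ref{step} are
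excluded. So $c_{k+1}\preceq am$ for some $m\in L(b)$, and $am\notin Q$.
For $\nu=3$ this says that $aNb\not\subseteq Q$. For $\nu=2$ it says that
$AB\not\subseteq Q$ whenever $A$ and $B$ are $N$-subgroups containing $a$
and $b$, respectively. If $\nu=e$ and $a,\ x-y\notin Q$, we get in the
same way some $n$ with $anx-any\notin Q$. In all cases $Q$ is
$\nu$-prime.
\endproof

\section{The uncountable context} \label{section uncountable}

We now show that the requirements of the previous proof cannot always be
met when there are $\aleph_1$ of them. The obstruction is the one behind
the collapse of $\omega_1$ in set theory (see \cite{Jech}): each
countable ordinal occurs in a generic sequence of countable ordinals,
but no sequence contains them all.

\subsection{The construction}

Let $\Gamma=\{\gamma_0,\gamma_1,\dots\}$ be a countably infinite
elementary abelian $2$-group, listed without repetitions. Let $X$ be the
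set of sequences $g\colon\omega\to\omega_1$, with the product of the
discrete topologies. For $\alpha<\omega_1$ and $n<\omega$, consider the
clopen set
\[ E_{\alpha,n}=\{g\in X \mid g(n)=\alpha \text{ and } g(i)\neq\alpha \text{ for all } i<n\}. \]
Two of these sets are disjoint as soon as they share exactly one of their
indices. For each $\alpha$, the open set $\bigcup_nE_{\alpha,n}$ is dense.
We denote by $u_\alpha$ the function on this set which takes the value
$\gamma_n$ on $E_{\alpha,n}$.

Consider the locally constant functions with values in $M_0(\Gamma)$
which are defined on dense open subsets of $X$, and identify two of them
when they agree on a dense open set. With the pointwise operations, they
form a near-ring $C$ with identity. We use the following notation:
\begin{itemize}
\item for $f\in C$ and a clopen set $E$, $f|E$ is equal to $f$ on $E$
and to $0$ elsewhere;
\item for a locally constant $\Gamma$-valued function $u$ on a dense open
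set and a nonzero $\delta\in\Gamma$, $[u,\delta]$ is the element of $C$
whose value at $g$ sends $\delta$ to $u(g)$ and everything else to $0$.
The elements of $\Gamma$ are regarded as constant functions.
\end{itemize}

Let $N$ be the smallest subnear-ring of $C$ which contains all the
elements $[\gamma,\delta]$ and $[u_\alpha,\delta]$ and is closed under
the operations $f\mapsto f|E_{\alpha,n}$. It is generated by $\aleph_1$
elements under $\aleph_1$ finitary operations, and the elements
$[\delta,\delta]|E_{\alpha,0}$ are pairwise distinct. So $N$ has
cardinality $\aleph_1$.

Say that $S\subseteq\Gamma\setminus\{0\}$ is a \emph{support} of $f\in C$
when all the maps $f(g)$ vanish outside $S$. The elements having a finite
support are closed under sums, products and the operations
$f\mapsto f|E$. Hence every $f\in N$ has a finite support $S$, and
\begin{equation} \label{columns}
f=\sum_{\delta\in S}f\,[\delta,\delta].
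\end{equation}
In particular $1\notin N$. If $f,f'\in N$ and $S'$ is a finite support of
$f'$, evaluation at each element of $\Gamma$ shows that
\[ f(1+f')=f+\sum_{\delta\in S'}\Bigl(f\bigl([\delta,\delta]+f'[\delta,\delta]\bigr)-f[\delta,\delta]\Bigr), \]
which lies in $N$. It follows that $N^1=N\cup(1+N)$ is a subnear-ring of
$C$ with identity, and that $N$ is an ideal of $N^1$ with quotient the
field $\mathbb{F}_2$.

\begin{theo} \label{uncountable}
The near-rings $N$ and $N^1$, of cardinality $\aleph_1$, are
equisemiprime. The near-ring $N$ has no proper $2$-prime ideal, and the
only proper $2$-prime ideal of $N^1$ is $N$. Consequently, for each
$\nu\in\{2,3,e\}$,
\[ \SS_\nu(N)=\SS_\nu(N^1)=0 \qquad\text{and}\qquad \PP_\nu(N)=\PP_\nu(N^1)=N. \]
\end{theo}

\proof Let $M$ be either $N$ or $N^1$.

Take $x\neq y$ in $M$. There are a point $g$ of their common domain and
an element $\delta\in\Gamma$ such that $x(g)(\delta)\neq y(g)(\delta)$.
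At least one of these two values is nonzero; call it $\varepsilon$, and
put $n=[\delta,\varepsilon]$. Of the two maps $((x-y)nx)(g)$ and
$((x-y)ny)(g)$, one sends $\delta$ to $x(g)(\delta)-y(g)(\delta)\neq0$,
and the other one sends $\delta$ to $0$. So the locally constant
functions $(x-y)nx$ and $(x-y)ny$ differ on a nonempty open set, and they
are distinct in $C$. Accordingly $M$ is equisemiprime.

Now let $Q$ be a $2$-prime ideal of $M$, and suppose that
$N\not\subseteq Q$. Each set
\[ N_{\alpha,n}=\{f|E_{\alpha,n} \mid f\in N\} \]
is an $M$-subgroup, and $N_{\alpha,n}N_{\beta,n}=0$ for
$\alpha\neq\beta$. So, for each $n$, there is at most one $\alpha$ such
that $N_{\alpha,n}\not\subseteq Q$. Since $\omega_1$ is uncountable, we
can fix $\alpha$ such that $N_{\alpha,n}\subseteq Q$ for all $n$. An
element of $N$ vanishing outside finitely many of the sets
$E_{\alpha,n}$ is the sum of its restrictions to them, and so it belongs
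to $Q$. Whence, for all $f\in N$ and $\gamma,\delta\in\Gamma$ with
$\delta\neq0$:
\begin{equation} \label{escape}
f\,[\gamma+u_\alpha,\delta]\in Q.
\end{equation}
Indeed, if $S$ is a finite support of $f$, this product vanishes outside
the finitely many $E_{\alpha,n}$ such that $\gamma+\gamma_n\in S$.

Fix $\delta\neq0$, put $x=[u_\alpha,\delta]$, and consider the subgroup
$A=\{0,x\}+Q$. By \eqref{escape} with $\gamma=0$ we have $Nx\subseteq Q$.
Since $Q$ is an ideal, it follows that $NA\subseteq Q$. Since
$(1+f)a=a+fa$, it follows also that $A$ is an $M$-subgroup. But $N$ is an
$M$-subgroup not contained in the $2$-prime ideal $Q$, so that $x\in Q$.
By \eqref{left ideal} we get, for every $f\in N$:
\[ f\,[\delta+u_\alpha,\delta]-f\,[\delta,\delta]=f\bigl([\delta,\delta]+x\bigr)-f\,[\delta,\delta]\in Q. \]
The first term belongs to $Q$ by \eqref{escape}, and so does
$f[\delta,\delta]$. As $\delta$ was arbitrary, \eqref{columns} gives
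$N\subseteq Q$, a contradiction.

So every $2$-prime ideal of $M$ contains $N$. The remaining assertions
follow from the implications recalled in Section
\ref{section definitions}, since $N^1/N$ is a field.
\endproof

Together with Theorem \ref{countable}, this shows that $\aleph_1$ is
exactly the least cardinality of a counterexample to each of the three
versions of Krull's theorem, with or without an identity.

\section{A remark on the equiprime radical} \label{section equiprime}

By Theorem \ref{not idempotent}, none of $\PP_2$, $\PP_3$, $\SS_2$ and
$\SS_3$ is a Kurosh--Amitsur radical, while $\PP_e$ is an
ideal-hereditary one \cite{BGV}. The remaining radical $\SS_e$ behaves
like $\PP_e$. The argument is an adaptation of the one for $\PP_e$ (see
\cite{BGV, V92}); we do not claim it as new, and we include it for
completeness.

\begin{prop}
The radical $\SS_e$ is ideal-hereditary.
\end{prop}

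\proof We first show that an ideal $I$ of an equisemiprime near-ring $N$
is equisemiprime. Take $x,y\in I$, put $d=x-y$, and suppose that
$dix=diy$ for all $i\in I$. Given $n\in N$, put $x'=dnx$ and $y'=dny$.
For every $r\in N$ we have $rdn\in I$, and so $drx'=dry'$. By Lemma
\ref{equi}, $(x'-y')\perp d$. But $x'-y'$ lies in the ideal generated by
$d$, so that $(x'-y')\perp(x'-y')$ and $x'=y'$, by Lemma \ref{perp}.
Since $n$ was arbitrary, $x=y$.

Now let $I$ be an ideal of any near-ring $N$. If $Q$ is an equisemiprime
ideal of $N$, then $I/(I\cap Q)\cong(I+Q)/Q$ is equisemiprime. Whence
$\SS_e(I)\subseteq I\cap\SS_e(N)$.

Conversely, let $K$ be an equisemiprime ideal of $I$, and denote by
$\equiv$ the congruence modulo $K$ on $I$. It is enough to show that
$Q=\{q\in N \mid qI\subseteq K\}$ is an equisemiprime ideal of $N$ with
$I\cap Q=K$. The last equality holds because $K$ is a $3$-semiprime ideal
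of $I$. Right distributivity and $NI\subseteq I$ show that $Q$ is a
normal subgroup with $QN\subseteq Q$.

Take $n,m\in N$, $q\in Q$ and $i\in I$. We have $(m+q)i\equiv mi$. For
every $j\in I$, the element $jn$ lies in $I$, so that
$jn(m+q)i\equiv jnmi$. Since $I/K$ is equisemiprime, this gives
$n(m+q)i\equiv nmi$. Hence $n(m+q)-nm\in Q$, and $Q$ is an ideal.

Finally, suppose that $(x-y)nx-(x-y)ny\in Q$ for all $n\in N$. Taking
$n=ij$ with $i,j\in I$, and multiplying on the right by $i$, we get
$(xi-yi)j(xi)\equiv(xi-yi)j(yi)$. Hence $xi\equiv yi$ for all $i\in I$,
namely $x-y\in Q$.
\endproof

Theorems \ref{countable} and \ref{uncountable} now give:

\begin{coro}
The radical $\SS_e$ is an ideal-hereditary Kurosh--Amitsur radical which
coincides with the prime radical on rings and with the equiprime radical
on countable near-rings. It is strictly smaller than the equiprime
radical: there is a nonzero near-ring of cardinality $\aleph_1$ which is
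semisimple for $\SS_e$ and radical for $\PP_e$. \qed
\end{coro}

\end{document}
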